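\documentclass[11pt,reqno]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\B}{\mathfrak B}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\D}{\mathsf d}
\newcommand{\Hm}{\mathsf H}
\newcommand{\ub}[1]{\underline{#1}}
\newcommand{\fa}{f_{\ub\alpha}}
\newcommand{\Reps}{\mathscr R(\pi,G)}
\newcommand{\CharVar}{\mathscr X(\pi,G)}
\newcommand{\leaf}{\mathscr L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

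\title[Subsurface deformations by Stokes' theorem]{Invariant multi-functions and subsurface deformations: a proof by Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Camacho--Cadena, Farre and Wienhard proved that the Hamiltonian vector field of an invariant multi-function, evaluated on loops in a subsurface $S_0$ of a closed surface, is an infinitesimal subsurface deformation along $S_0$. Under a smoothness hypothesis they obtained the corresponding statement for the flow. We give a short proof of both statements and remove the smoothness hypothesis. The vector field is represented by an explicit $1$-form supported in $S_0$, as one checks by integrating by parts. The same form gives a differential equation for the elements that conjugate the complementary subgroups along the flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
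\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$ with fundamental group $\pi$, and let $G$ be a Lie group whose Lie algebra $\gfr$ has an invariant nondegenerate symmetric bilinear form. The smooth part $\CharVar$ of the character variety is a symplectic manifold \cite{AB,Gol84}. Each function on it therefore sets representations in motion, and one would like to locate this motion on the surface.

For the length of a simple closed geodesic on Teichm\"uller space, Wolpert identified the motion as the twist along that geodesic \cite{Wol}. Goldman showed that any invariant function on $G$, evaluated on a simple closed curve, generates a similar twist \cite{Gol86}. Camacho--Cadena, Farre and Wienhard \cite{CFW} treated functions of several loops, not necessarily simple, for which a subsurface takes the place of the curve. The purpose of this article is to give a short proof of their main theorem.

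\subsection{Invariant multi-functions}
An \emph{invariant multi-function} is a $C^1$ function $f\colon G^k\to\R$ that is unchanged when all its arguments are conjugated by the same element. Together with a tuple $\ub\alpha=(\alpha_1,\dots,\alpha_k)\in\pi^k$ it defines the function
\[
\fa([\rho])=f(\rho(\alpha_1),\dots,\rho(\alpha_k))
\]
on $\CharVar$. We write $\Hm\fa$ for its Hamiltonian vector field, and $F_j(\rho)\in\gfr$ for the gradient of $f$ in the $j$-th variable at $\rho(\ub\alpha)$; see Section \ref{sec:inv}.

\subsection{Subsurface deformations}
Suppose that the bouquet of loops $\ub\alpha$ can be homotoped into a compact connected subsurface $S_0$. Let $S_1,\dots,S_m$ be the complementary subsurfaces and let $\Gamma_i<\pi$ be the image of $\pi_1(S_i)$. The \emph{leaf} $\leaf_\rho(S_0)$ consists of the classes $[\rho']$ such that $\rho'|_{\Gamma_i}$ is conjugate to $\rho|_{\Gamma_i}$ for each $i=1,\dots,m$. A path that stays in one leaf is a \emph{subsurface deformation along $S_0$}.

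\begin{thmA}[Theorem \ref{thm:main}]\label{thmA}
With this notation, the following hold.
\begin{enumerate}
\item At every $[\rho]\in\CharVar$, the vector $\Hm\fa([\rho])$ is tangent to $\leaf_\rho(S_0)$.
\item Every integral curve of $\Hm\fa$ is a subsurface deformation along $S_0$.
\end{enumerate}
\end{thmA}

This is \cite[Theorem B]{CFW}, except that part (2) is proved there only on open sets where the leaves form a smooth foliation. Since we do not need that hypothesis, the case of Hitchin components \cite[Corollary D]{CFW} requires no separate argument.

The proof in \cite{CFW}, the only one we know of, first finds a twisted cycle Poincar\'e dual to $\Hm\fa$. It then presents $\pi$ by a graph of groups, and computes the intersections of the cycle with four families of curves in order to recover a cocycle. We instead write down a de Rham representative of $\Hm\fa$. Take a bump $2$-form $\mu$ of integral one on a lift of $S_0$ to the universal cover, and solve $\D\tau_j=\mu-(\alpha_j)_*\mu$ with compact support in that lift. The representative is
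\[
\theta_\rho=\sum_{j=1}^k\sum_{\gamma\in\pi}(\gamma_*\tau_j)\,\Ad_{\rho(\gamma)}F_j(\rho).
\]
By construction it vanishes over the complement of $S_0$, which gives (1). It is also continuous in $\rho$, and (2) follows by solving a differential equation in $G$. Beyond the standard description of the symplectic manifold $\CharVar$, the only topological tools are Stokes' theorem and the solvability of the equation for $\tau_j$. There is no graph of groups, no twisted Poincar\'e duality, no intersection count, and no distinction between topological types of $S_0$.

The ingredients have precedents. Averaging a function of several holonomies against a bump form, so that its gradient is supported near the loops, is the device behind holonomy perturbations in three-dimensional gauge theory; see \cite[Section 3.2]{KM} and \cite{SW}. We borrow that idea, and combine it with the classical unfolding of a Poincar\'e series. For simple curves, representatives of $\Hm\fa$ supported in annuli are well known; see for example \cite{Kle,DS}. Fillastre and Seppi \cite{FS} and Ablondi \cite{Abl} derive Wolpert's formulas from Stokes' theorem in the de Rham model. On surfaces with boundary, the fact that holonomies along disjoint paths commute is part of the quasi-Poisson bracket formulas of \cite{LS,Nie}; see also \cite{MT}. None of these results is used below.

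\subsection{The conjugating paths}
The authors of \cite{CFW} ask, after their Corollary C, what $f$ and its gradients say about the elements that conjugate the groups $\Gamma_i$ along the flow. The form $\theta_\rho$ gives a differential equation for them, though not its solution in closed form.

\begin{corA}[Corollary \ref{cor:paths}]\label{corB}
Every integral curve of $\Hm\fa$ is covered by a path of representations with $\rho_t|_{\Gamma_i}=g_i^t\,\rho_0|_{\Gamma_i}\,(g_i^t)^{-1}$ for $i=1,\dots,m$, where
\[
\dot g_i^t(g_i^t)^{-1}=\sum_{j=1}^k\sum_{\gamma\in\pi}n_{ij}(\gamma)\,\Ad_{\rho_t(\gamma)}F_j(\rho_t),\qquad g_i^0=e.
\]
The coefficients $n_{ij}(\gamma)$ are intersection numbers, independent of $f$ and $\rho_t$, and only finitely many are nonzero.
\end{corA}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} states the background we use, and Section \ref{sec:inv} records the differential of $\fa$. Theorem \ref{thmA} is proved in Section \ref{sec:main}. Section \ref{sec:periods}, which is not needed for that proof, computes the periods of $\theta_\rho$ and deduces Corollary \ref{corB} and the product formula \cite[Theorem A]{CFW}.

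\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite[Section 2]{CFW}. We view $\pi$ as the deck group of the universal cover $\tilde S$, and denote by $\B$ the nondegenerate $\Ad$-invariant symmetric form on $\gfr$. Left and right translations of tangent vectors to $G$ are written as products.

\subsection{The local structure of character varieties}
Let $\Reps\subset\Hom(\pi,G)$ consist of the representations whose centralizer is the center $Z(G)$ and whose image lies in no proper parabolic subgroup. It is a smooth principal $G/Z(G)$-bundle over the manifold $\CharVar=\Reps/G$. The \emph{velocity} of a $C^1$ path $\rho_t$ is the cocycle
\[
v_t(\gamma)=\dot\rho_t(\gamma)\rho_t(\gamma)^{-1}.
\]
Velocities identify the tangent space of $\Reps$ at $\rho$ with $Z^1(\pi,\gfr_{\Ad\rho})$. The tangent space of $\CharVar$ at $[\rho]$ is its quotient $H^1(\pi,\gfr_{\Ad\rho})$ by the coboundaries
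\[
(\partial_\rho Y)(\gamma)=Y-\Ad_{\rho(\gamma)}Y,\qquad Y\in\gfr.
\]
For these facts see \cite[Section 1]{Gol84} and \cite[Section 1]{JM}.

If $Y_t$ is a continuous path in $\gfr$, defined on an interval containing $0$, then $\dot g_tg_t^{-1}=Y_t$ has a unique solution in $G$ with $g_0=e$. It exists on the whole interval, because right translates of local solutions are solutions. By the product rule,
\begin{equation}\label{eq:gauge}
g_t^{-1}\rho_tg_t\quad\text{has velocity}\quad \Ad_{g_t}^{-1}\bigl(v_t-\partial_{\rho_t}Y_t\bigr).
\end{equation}

\subsection{The Atiyah--Bott--Goldman symplectic form}
Let $\Omega^q_\rho$ be the space of smooth $\gfr$-valued $q$-forms $\eta$ on $\tilde S$ with $\gamma^*\eta=\Ad_{\rho(\gamma)}\eta$ for all $\gamma\in\pi$. A closed form $\eta\in\Omega^1_\rho$ and a point $x\in\tilde S$ determine the cocycle
\[
\eta^x(\gamma)=\int_x^{\gamma x}\eta .
\]
Integrating along a path that visits $x,y,\gamma y,\gamma x$ in this order gives
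\begin{equation}\label{eq:base}
\eta^x=\eta^y+\partial_\rho\int_x^y\eta .
\end{equation}
Thus $[\eta]\coloneqq[\eta^x]\in H^1(\pi,\gfr_{\Ad\rho})$ does not depend on $x$. By de Rham's theorem every class arises in this way, and $[\eta]=0$ exactly when $\eta\in\D\Omega^0_\rho$. The symplectic form is
\begin{equation}\label{eq:omega}
\omega([\eta],[\eta'])=\int_S\B(\eta\wedge\eta'),
\end{equation}
where the $\pi$-invariant integrand is regarded as a form on $S$ \cite{AB,Gol84}. The Hamiltonian vector field of a $C^1$ function $\phi$ is the continuous vector field defined by $\D\phi=\omega(\cdot,\Hm\phi)$. Other normalizations of $\omega$ only rescale time.

\subsection{Forms with compact support}
We will use the following standard fact \cite[Theorem 17.30]{Lee}.

\begin{lemma}\label{lem:top}
On a connected oriented surface without boundary, a compactly supported $2$-form of integral zero is the differential of a compactly supported $1$-form.
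\end{lemma}

For $\gamma\in\pi$ put $\gamma_*=(\gamma^{-1})^*$. If $\lambda$ is a compactly supported $2$-form on $\tilde S$, then $\sum_\gamma\gamma_*\lambda$ is locally finite and $\pi$-invariant. Tiling $\tilde S$ by fundamental domains gives
\begin{equation}\label{eq:unfold}
\int_S\sum_{\gamma\in\pi}\gamma_*\lambda=\int_{\tilde S}\lambda .
\end{equation}

\section{Invariant functions}\label{sec:inv}

Fix an invariant multi-function $f\colon G^k\to\R$ and a tuple $\ub\alpha\in\pi^k$. The \emph{variation functions} $F_j\colon\Reps\to\gfr$ are defined by
\[
\B(X,F_j(\rho))=\frac{d}{dt}\bigg|_{t=0}f\bigl(\rho(\alpha_1),\dots,\exp(tX)\rho(\alpha_j),\dots,\rho(\alpha_k)\bigr),\qquad X\in\gfr .
\]
They are continuous because $f$ is $C^1$. They satisfy $F_j(g\rho g^{-1})=\Ad_gF_j(\rho)$ because $f$ and $\B$ are invariant.

\begin{lemma}\label{lem:df}
For every closed $\eta\in\Omega^1_\rho$ and every $x\in\tilde S$,
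\[
\D\fa([\eta])=\sum_{j=1}^k\int_x^{\alpha_jx}\B(\eta,F_j(\rho)).
\]
\end{lemma}

\begin{proof}
The chain rule gives $\D\fa([v])=\sum_j\B(v(\alpha_j),F_j(\rho))$ for any cocycle $v$. Take $v=\eta^x$.
\end{proof}

The left side does not depend on $x$, so we may average the right side over $x$. This is how the form $\theta_\rho$ arises.

\section{Subsurface deformations}\label{sec:main}

Let $S_0\subset S$ be a compact connected subsurface into which the bouquet of loops representing $\ub\alpha$ can be freely homotoped. We say that $S_0$ \emph{carries} $\ub\alpha$. The supporting subsurfaces of \cite{CFW} are in addition essential and minimal, which we do not need.

Let $S_1,\dots,S_m$ be the closures of the components of $S\smallsetminus S_0$. For $i=0,\dots,m$ choose a component $\tilde S_i$ of the preimage of $S_i$ in $\tilde S$. Its stabilizer $\Gamma_i<\pi$ is the image of $\pi_1(S_i)$. Another choice replaces $\Gamma_i$ by a conjugate in $\pi$, which affects none of the statements below. Lifting the homotopy of the bouquet, we find a point $\tilde p$ that is joined to each $\alpha_j\tilde p$ by a path over $S_0$. We take $\tilde S_0$ to be the component containing $\tilde p$, so that each $\alpha_j$ preserves $\tilde S_0$.

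\begin{definition}[\cite{CFW}]
The \emph{leaf} through $[\rho]$ is
\[
\leaf_\rho(S_0)=\bigl\{[\rho']\in\CharVar:\rho'|_{\Gamma_i}\text{ is conjugate to }\rho|_{\Gamma_i}\text{ for each }i=1,\dots,m\bigr\}.
\]
A path in $\CharVar$ is a \emph{subsurface deformation along $S_0$} if it lies in one leaf.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f\colon G^k\to\R$ be an invariant multi-function, and let $S_0$ carry $\ub\alpha\in\pi^k$.
\begin{enumerate}
\item For every $[\rho]\in\CharVar$, the class $\Hm\fa([\rho])$ restricts to zero in $H^1(\Gamma_i,\gfr_{\Ad\rho})$ for $i=1,\dots,m$, and it is the tangent vector of a $C^1$ path in $\leaf_\rho(S_0)$.
\item Every integral curve of $\Hm\fa$ is a subsurface deformation along $S_0$.
\end{enumerate}
\end{theorem}

The first condition in (1) is the description of the Zariski tangent space to the leaf used in \cite{CFW}. The second shows tangency without appeal to that description, even if the leaf is singular. We deduce the theorem from the following proposition, and prove the proposition in Section \ref{sec:form}.

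\begin{proposition}\label{prop:form}
There are smooth real $1$-forms $\tau_1,\dots,\tau_k$ on $\tilde S$, compactly supported in the interior of $\tilde S_0$, such that for every $\rho\in\Reps$ the form
\begin{equation}\label{eq:theta}
\theta_\rho=\sum_{j=1}^k\sum_{\gamma\in\pi}(\gamma_*\tau_j)\,\Ad_{\rho(\gamma)}F_j(\rho)
\end{equation}
lies in $\Omega^1_\rho$, is closed, and represents $\Hm\fa([\rho])$.
\end{proposition}

\subsection{The Hamiltonian flow}
The sum \eqref{eq:theta} is locally finite and the $\tau_j$ do not depend on $\rho$. So for fixed $x\in\tilde S$ and $\delta\in\pi$, the period $\theta^x_\rho(\delta)$ is a finite linear combination of the vectors $\Ad_{\rho(\gamma)}F_j(\rho)$ with constant coefficients. In particular it is continuous in $\rho$, and $\theta^x_{g\rho g^{-1}}=\Ad_g\theta^x_\rho$.

\begin{lemma}\label{lem:lift}
Let $x\in\tilde S$. Every integral curve of $\Hm\fa$ is covered by a path $\rho_t$ in $\Reps$ with velocity $\theta^x_{\rho_t}$.
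\end{lemma}

\begin{proof}
Take any $C^1$ lift $\sigma_t$ of the curve, with velocity $v_t$. The cocycles $v_t$ and $\theta^x_{\sigma_t}$ both represent $\Hm\fa([\sigma_t])$, so
\[
v_t-\theta^x_{\sigma_t}=\partial_{\sigma_t}Y_t
\]
for some $Y_t\in\gfr$. The kernel of $\partial_{\sigma_t}$ is the Lie algebra of the centralizer of $\sigma_t$, which is $Z(G)$ for all $t$. We take $Y_t$ in a fixed linear complement of this kernel. Evaluated on a finite generating set of $\pi$, the equation is then an injective linear system for $Y_t$ whose data are continuous in $t$. Hence $Y_t$ is continuous. Solve $\dot g_tg_t^{-1}=Y_t$ with $g_0=e$. By \eqref{eq:gauge}, the lift $\rho_t=g_t^{-1}\sigma_tg_t$ has velocity $\Ad_{g_t}^{-1}\theta^x_{\sigma_t}=\theta^x_{\rho_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:form}]
Fix $i\geq1$ and $x\in\tilde S_i$. Each term of \eqref{eq:theta} is supported over the interior of $S_0$, so $\theta_\rho$ vanishes on $\tilde S_i$. For $\gamma\in\Gamma_i$ we can join $x$ to $\gamma x$ inside $\tilde S_i$. Therefore
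\begin{equation}\label{eq:vanish}
\theta^x_\rho|_{\Gamma_i}=0\qquad\text{for all }\rho\in\Reps ,
\end{equation}
which is the first assertion of (1).

Given an integral curve, let $\rho_t$ be the lift from Lemma \ref{lem:lift}. By \eqref{eq:vanish}, the restriction $\rho_t|_{\Gamma_i}$ is constant. Thus the conjugacy class of the restriction to $\Gamma_i$ is constant along the curve. As $i$ was arbitrary, this proves (2).

Finally, $\Hm\fa$ is continuous, so by Peano's theorem it has an integral curve through each $[\rho]$. By (2) this curve lies in $\leaf_\rho(S_0)$, which completes (1).
\end{proof}

\subsection{The Hamiltonian vector field}\label{sec:form}
It remains to construct the forms $\tau_j$.

\begin{proof}[Proof of Proposition \ref{prop:form}]
The interior $U$ of $\tilde S_0$ is connected and is preserved by each $\alpha_j$. Choose a $2$-form $\mu$ with compact support in $U$ and integral $1$. By Lemma \ref{lem:top} there are $1$-forms $\tau_j$ with compact support in $U$ such that
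\begin{equation}\label{eq:tau}
\D\tau_j=\mu-(\alpha_j)_*\mu .
\end{equation}
Define $\theta_\rho$ by \eqref{eq:theta}. Since $\delta^*\gamma_*=(\delta^{-1}\gamma)_*$ for $\delta\in\pi$, reindexing the sum shows that $\theta_\rho\in\Omega^1_\rho$.

Let $\eta\in\Omega^1_\rho$ be closed. As $\tilde S$ is simply connected, there are functions $h_j\colon\tilde S\to\R$ with $\D h_j=\B(\eta,F_j(\rho))$. Equivariance of $\eta$ gives $\gamma_*\D h_j=\B(\eta,\Ad_{\rho(\gamma)}F_j(\rho))$, and so
\[
\B(\eta\wedge\theta_\rho)=\sum_j\sum_{\gamma\in\pi}\gamma_*(\D h_j\wedge\tau_j).
\]
Applying \eqref{eq:unfold}, then Stokes' theorem, and then \eqref{eq:tau}, we obtain
\[
\int_S\B(\eta\wedge\theta_\rho)
=\sum_j\int_{\tilde S}\D h_j\wedge\tau_j
=-\sum_j\int_{\tilde S}h_j\,\D\tau_j
=\int_{\tilde S}\Bigl(\sum_j(h_j\circ\alpha_j-h_j)\Bigr)\mu .
\]
By Lemma \ref{lem:df}, the function in parentheses is the constant $\D\fa([\eta])$. Hence
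\begin{equation}\label{eq:key}
\int_S\B(\eta\wedge\theta_\rho)=\D\fa([\eta])\qquad\text{for every closed }\eta\in\Omega^1_\rho .
\end{equation}

For $\eta=\D s$ with $s\in\Omega^0_\rho$ the right side is zero, so Stokes' theorem on $S$ gives $\int_S\B(s,\D\theta_\rho)=0$. Since $s$ is arbitrary and $\B$ is nondegenerate, $\D\theta_\rho=0$. By \eqref{eq:omega}, identity \eqref{eq:key} now reads $\omega(\cdot,[\theta_\rho])=\D\fa$. That is, $[\theta_\rho]=\Hm\fa([\rho])$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. It applies unchanged if $f$ is defined only on an open conjugation-invariant subset of $G^k$.

\begin{remark}
Part (2) is not a formal consequence of the cohomological vanishing in part (1). The path
$t\mapsto\left(\begin{smallmatrix}1&t^3\\0&1\end{smallmatrix}\right)$
in $\mathsf{SL}(2,\R)$ is tangent to a conjugacy class at every time, yet it meets three classes. Its velocity is a coboundary, but no choice of primitive stays bounded as $t\to0$. The continuity of $\rho\mapsto\theta_\rho$ excludes this behavior, and so replaces the foliation hypothesis. The explicit cocycle of \cite[Proposition 7.7]{CFW} is also continuous in $\rho$, although this is not used there.
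\end{remark}

\section{Conjugating paths and the Poisson bracket}\label{sec:periods}

The proof of Proposition \ref{prop:form} works for any $\mu$ and $\tau_j$ as in \eqref{eq:tau}. A particular choice turns the periods of $\theta_\rho$ into intersection numbers.

Represent $\ub\alpha$ by immersed loops $a_j$ in the interior of $S_0$, based at a point $p$, with lifts $\tilde a_j\subset U$ from $\tilde p$ to $\alpha_j\tilde p$. Call a finite family of immersed paths in $S$ \emph{generic} if it meets the bouquet only in finitely many transverse double points, none of which is $p$ or an endpoint of a path. Write $a\cdot c$ for the algebraic intersection number, in which a crossing counts $+1$ if $(\dot a,\dot c)$ is positively oriented.

\begin{lemma}\label{lem:periods}
Given a generic family, one can choose $\mu$ and the $\tau_j$ so that, for every lift $c$ of a path in the family and every $\rho$,
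\[
\int_c\theta_\rho=\sum_{j=1}^k\sum_{\gamma\in\pi}(\gamma\tilde a_j\cdot c)\,\Ad_{\rho(\gamma)}F_j(\rho).
\]
\end{lemma}

\begin{proof}
Since $\int_c\gamma_*\tau_j=\int_{\gamma^{-1}c}\tau_j$, it suffices to arrange that $\int_c\tau_j=\tilde a_j\cdot c$ for all lifts $c$. Let $C$ be the union of these lifts. Subdivide $\tilde a_j$ at points $\tilde p=q_0,\dots,q_N=\alpha_j\tilde p$ outside $C$, so that the $l$-th piece lies in an open disk $D_l\subset U$ which $C$ either misses or cuts in two along a single strand. Choose $2$-forms $\mu_l$ of integral $1$ supported close to $q_l$, with $\mu_0=\mu$ and $\mu_N=(\alpha_j)_*\mu$. If the supports are small enough, Lemma \ref{lem:top} gives $\mu_{l-1}-\mu_l=\D\nu_l$ with $\nu_l$ compactly supported in $D_l$. Then $\tau_j=\sum_l\nu_l$ satisfies \eqref{eq:tau}.

If $c$ misses $D_l$, then $\int_c\nu_l=0$. Otherwise, by Stokes' theorem, $\int_c\nu_l$ is the integral of $\mu_{l-1}-\mu_l$ over the half of $D_l$ to the left of $c$. This is $1$ if the $l$-th piece goes from left to right, $-1$ if it goes from right to left, and $0$ if its ends are on the same side. In each case it is the intersection number of that piece with $c$. Summing over $l$ proves the lemma.
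\end{proof}

\subsection{The conjugating paths}
Choose points $x_0\in\tilde S$ and $x_i\in\tilde S_i$, and paths $c_i$ from $x_0$ to $x_i$ for $i=1,\dots,m$, whose projections form a generic family. Put
\[
X_i(\rho)=\sum_{j=1}^k\sum_{\gamma\in\pi}(\gamma\tilde a_j\cdot c_i)\,\Ad_{\rho(\gamma)}F_j(\rho).
\]

\begin{corollary}\label{cor:paths}
Every integral curve of $\Hm\fa$ is covered by a path $\rho_t$ such that
\[
\rho_t(\gamma)=g_i^t\rho_0(\gamma)(g_i^t)^{-1}\qquad\text{for }\gamma\in\Gamma_i,\quad i=1,\dots,m,
\]
where $g_i^t$ is the solution of $\dot g_i^t(g_i^t)^{-1}=X_i(\rho_t)$ with $g_i^0=e$.
\end{corollary}

\begin{proof}
Choose $\theta_\rho$ as in Lemma \ref{lem:periods}, and let $\rho_t$ be the lift with velocity $\theta^{x_0}_{\rho_t}$ from Lemma \ref{lem:lift}. By \eqref{eq:base} this velocity equals $\theta^{x_i}_{\rho_t}+\partial_{\rho_t}X_i(\rho_t)$. By \eqref{eq:gauge} and \eqref{eq:vanish}, the path $(g_i^t)^{-1}\rho_tg_i^t$ is constant on $\Gamma_i$.
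\end{proof}

If $S_0$ is an $m$-holed sphere with $m$ complementary components, the $\Gamma_i$ with $i\geq1$ can be chosen to generate $\pi$. Then $\rho_t$ is determined by $\rho_0$ and the $g_i^t$, and the corollary is a closed system of equations for the paths in \cite[Corollary C]{CFW}.

\subsection{The product formula}
Let $f'\colon G^n\to\R$ be a second invariant multi-function and let $\ub\beta\in\pi^n$, with variation functions $F'_l$. Represent $\ub\beta$ by a generic family of loops $b_l$, with lifts $\tilde b_l$ from a point $\tilde r$ to $\beta_l\tilde r$. A crossing $q$ of $b_l$ with $a_j$, of sign $\varepsilon(q;b_l,a_j)$, lifts to a crossing of $\tilde b_l$ with exactly one translate $\gamma_q\tilde a_j$.

\begin{corollary}[{\cite[Theorem A]{CFW}}]
The Poisson bracket $\{\fa,f'_{\ub\beta}\}=-\D f'_{\ub\beta}(\Hm\fa)$ is given by
\[
\{\fa,f'_{\ub\beta}\}([\rho])=\sum_{j,l}\ \sum_{q\in b_l\cap a_j}\varepsilon(q;b_l,a_j)\,\B\bigl(F'_l(\rho),\Ad_{\rho(\gamma_q)}F_j(\rho)\bigr).
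\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:form} and Lemma \ref{lem:df}, the bracket equals $-\sum_l\B\bigl(\int_{\tilde b_l}\theta_\rho,F'_l(\rho)\bigr)$. Substitute Lemma \ref{lem:periods} and use $-(\gamma\tilde a_j\cdot\tilde b_l)=\tilde b_l\cdot\gamma\tilde a_j$.
\end{proof}

\end{document}
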